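\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{stmt}{}
\newenvironment{theorem}  {\begin{stmt}\it {\bf Theorem:}}{\end{stmt}}
\newenvironment{lemma}    {\begin{stmt}\it {\bf Lemma:}}{\end{stmt}}
\newenvironment{corollary}{\begin{stmt}\it {\bf Corollary:}}{\end{stmt}}
\newenvironment{remark}   {\begin{stmt}\rm {\bf Remark:}}{\end{stmt}}
\newenvironment{proof}[1][Proof]{\noindent{\it #1}:}{\hfill$\bullet$\bigskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\hH}{\hat H}

\begin{document}

\title{A short proof of the frame theorem \\ for $p$-groups of maximal class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
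Eick, Komma \& Saha showed that, for $p \geq 5$ and $j > p+1$, the central
quotient of each group in the $j$th branch of the graph of $p$-groups of
maximal class is a frame group. We give a short proof whose only substantial
tool is the Lazard correspondence. The proof also shows that the leaves of
the frame are terminal in the branch, as those authors conjectured.
\end{abstract}

\section{Introduction}

A group of order $p^n$ has maximal class if its nilpotency class is $n-1$.
Blackburn \cite{Bla58} founded the theory of these groups and determined them
for $p \in \{2,3\}$. Larger primes are much harder; the book of Leedham-Green
\& McKay \cite{LGM02} gives an account. Throughout, $p \geq 5$ is a prime.
\smallskip

The groups are usually arranged in a graph $\G(p)$, in which a non-abelian
group $G$ is joined to its parent $G/Z(G)$. This graph has one infinite path,
the mainline $S_2 \to S_3 \to \cdots$, where $|S_j| = p^j$. The branch $\B_j$
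consists of the groups of maximal class that have $S_j$, but not $S_{j+1}$,
as a quotient. It is a tree with root $S_j$.
\smallskip

Leedham-Green \& McKay constructed a part of each branch, now called its
skeleton, from alternating maps on a cyclotomic ring; see
\cite[Chap.~8]{LGM02}. Eick, Komma \& Saha \cite{EKS1} combined this with the
Lazard correspondence and obtained a larger subtree, the frame $\FF_j$. Their
main theorem says that, for $j > p+1$, the frame comes within one step of
every group in $\B_j$. Their proof draws on three substantial results:
Blackburn's theory of the degree of commutativity and the power structure
\cite[Sec.~3.3]{LGM02}, Shepherd's bound for the class of the two-step
centralizer \cite{She70}, and a theorem on lifting homomorphisms defined on
exterior squares \cite[Theorem 8.3.7]{LGM02}. Here we prove the theorem
without any of these.

\subsection{The frame groups}

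Let $\theta$ be a primitive $p$-th root of unity over $\Q_p$. Put
$K = \Q_p(\theta)$, $\O = \Z_p[\theta]$ and $P = \langle \theta \rangle$. The
ring $\O$ is a discrete valuation ring with residue field $\F_p$, and its
maximal ideal $\p$ is generated by $\kappa = \theta - 1$. For each $i \geq 0$
we have $S_j \cong (\p^i/\p^{i+j-1}) \rtimes P$.

By a {\em bracket} on $\p^i$ we mean an alternating $\Z_p$-bilinear map
$\gamma : \p^i \times \p^i \to \p^i$ with
$\gamma(\theta x, \theta y) = \theta \gamma(x,y)$. We write $\gamma(A,B)$ for
the $\Z_p$-span of the values on $A \times B$. Thus $\gamma(\p^i,\p^i)$ is an
ideal, and $\hH_i$ denotes the set of brackets for which it equals
$\p^{2i+1}$. Let $J_i(\gamma)$ be the ideal generated by the Jacobi elements
\[ \gamma(\gamma(x,y),z) + \gamma(\gamma(y,z),x) + \gamma(\gamma(z,x),y)
   \qquad (x,y,z \in \p^i). \]

Suppose that $\gamma \in \hH_i$ induces on $\p^i/\p^m$ the structure of a Lie
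ring $L_{i,m}(\gamma)$ of class less than $p$; in particular,
$J_i(\gamma) \leq \p^m$. Then we say that the group
\[ S_{i,m}(\gamma) = \GG(L_{i,m}(\gamma)) \rtimes P \]
is {\em defined}. Here $\GG(L)$ is the group attached to $L$ by the Lazard
correspondence, and $P$ acts by multiplication. The {\em frame} $\FF_{i+2}$
consists of the groups in $\B_{i+2}$ of the form $S_{i,m}(\gamma)$ with
$\gamma \in \hH_i$.

\subsection{Main results}

We prove the following in Section \ref{frame}.

\begin{theorem}
\label{main}
Let $i \geq p$ and let $G$ be a group of order $p^{m-i+1}$ in $\B_{i+2}$.
Then there is $\gamma \in \hH_i$ such that
\[ G/Z(G) \cong S_{i,m-1}(\gamma), \]
and such that $S_{i,m}(\gamma)$ is also defined.
\end{theorem}

With $j = i+2$, the isomorphism is \cite[Theorem 2]{EKS1}: if $j > p+1$ and
$G \in \B_j$, then $G/Z(G)$ lies in $\FF_j$. (If $G$ is the root $S_j$, then
$G/Z(G)$ has the stated form but is, of course, the root of $\FF_{j-1}$.)
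The last clause of Theorem \ref{main} is additional. In Section \ref{conseq}
we use it to prove \cite[Conjecture 20]{EKS1}.

\begin{corollary}
\label{leaves}
If $j > p+1$, then no leaf of $\FF_j$ has a proper descendant in $\B_j$.
\end{corollary}

The plan of the proof is that of \cite{EKS1}: turn a maximal subgroup $M$ of
$G$ into a Lie ring and lift its multiplication to $\p^i$. Three observations
replace the results quoted there.
\begin{itemize}
\item The necessary facts about $G$ can be read off from its mainline
quotient, because the normal subgroups of $G$ inside $M$ form a chain.
\item A bracket is given by $(p-1)/2$ values subject to one linear relation.
So lifting the multiplication means solving one linear equation.
\item The error made in lifting has order $p$ and disappears from products of
length at least $3$. So the class of $M$ can be bounded by a calculation in
$\O$. To get started, we apply the Lazard correspondence to the largest
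quotient of $M$ of class less than $p$.
\end{itemize}

Some of the ingredients are known, and we prove them to keep the argument
self-contained. The description of brackets by $(p-3)/2$ free parameters, and
the fact that lifting is possible up to an error of order $p$, are due to
Leedham-Green \& McKay \cite[Sec.~8.3]{LGM02}. The method of Section
\ref{class} is the one by which Shepherd \cite{She70} and Leedham-Green \&
McKay \cite{LMc76} bounded the degree of commutativity. Eick, Komma \& Saha
\cite{EKS2} carried it over to brackets, and Lemma \ref{offset} is contained
in their results. Our proof of that lemma ends with a telescoping sum where
theirs uses an induction with binomial coefficients.

\section{Preliminaries}

We write $X_k$ for the $k$th term of the lower central series of a group or
Lie ring $X$. Two standard facts are used.
\smallskip

{\em Normal subgroups.} A non-abelian $p$-group $G$ of maximal class has
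centre of order $p$, and this lies in every non-trivial normal subgroup. By
induction, $G_k$ is the only normal subgroup of index $p^k$ for
$p^2 \leq p^k \leq |G|$. So the normal subgroups of $G$ that lie in a given
maximal subgroup form a chain.
\smallskip

{\em The Lazard correspondence} \cite{Laz54}, \cite[Chap.~10]{Khu98}. The
finite $p$-groups of class less than $p$ and the Lie rings of $p$-power order
and class less than $p$ form isomorphic categories. Corresponding objects have
the same underlying set, the same centre and the same lower central series.
Normal subgroups correspond to ideals, and quotients to quotients. An abelian
group corresponds to itself with zero multiplication.
\smallskip

Expanding $((1+\kappa)^p - 1)/\kappa = 0$ gives
$\kappa^{p-1} \equiv -p \bmod \p^p$. In particular, $p\,\p^a = \p^{a+p-1}$.
The $\Z_p$-module $\p^i$ is generated by the elements
$x_a = \theta^a \kappa^i$ for $a \in \Z/p\Z$, with the single defining
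relation $\sum_a x_a = 0$. Let $h = (p-1)/2$, and for $1 \leq j \leq h$ let
\[ u_j(X) = \frac{X^j - X^{-j}}{X - X^{-1}} \in \Z[X,X^{-1}]. \]

\begin{lemma}
\label{brackets}
Let $c_1, \ldots, c_h \in \p^i$ satisfy $\sum_{j=1}^h u_j(\theta) c_j = 0$.
Put $c_0 = 0$ and $c_{-j} = -c_j$. Then there is a bracket $\gamma$ on $\p^i$
with $\gamma(x_{a-j}, x_{a+j}) = \theta^a c_j$ for all $a, j \in \Z/p\Z$.
\end{lemma}

\begin{proof}
Each pair of residues is uniquely of the form $(a-j,a+j)$. So the formula
defines an alternating map on the free module with basis $(x_a)$, and this map
is compatible with $\theta$. It respects the defining relation, because
\[ \sum_{j \in \Z/p\Z} \gamma(x_a, x_{a+2j})
   = \sum_{j \in \Z/p\Z} \theta^{a+j} c_j
   = \theta^a (\theta - \theta^{-1}) \sum_{j=1}^h u_j(\theta) c_j = 0. \]
\end{proof}

As $u_1 = 1$, we may choose $c_2, \ldots, c_h$ freely and solve for $c_1$.
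Since $h \geq 2$, the choice $c_2 = \cdots = c_h = \kappa^{2i+1}$ shows that
$\hH_i$ is not empty.

\section{Bounding the class}
\label{class}

In this section we show that the Jacobi identity forces $L_{i,m}(\gamma)$ to
have small class. Let $\gamma \in \hH_i$ and extend it to a $\Q_p$-bilinear map
$K \times K \to K$. For a given integer $\rho$, the validity of
\begin{equation}
\label{rho}
\gamma(\p^a, \p^b) \leq \p^{a+b+\rho}
\end{equation}
depends only on $a$ and $b$ modulo $p-1$. As $\gamma \neq 0$, there is a
largest $\rho$ such that (\ref{rho}) holds for all $a,b \in \Z$. We fix this
$\rho$.

\begin{lemma}
\label{offset}
{\rm (a)} $\rho \geq 3-p$. \quad
{\rm (b)} If $J_i(\gamma) \leq \p^m$, then $m \leq 3i + 2\rho + 3p - 9$.
\end{lemma}

\begin{proof}
Define $\alpha(a,b) \in \F_p$ by
$\gamma(\kappa^a,\kappa^b) \equiv \alpha(a,b) \kappa^{a+b+\rho}
\bmod \p^{a+b+\rho+1}$. The function $\alpha$ is alternating, and it is
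non-zero by the maximality of $\rho$. It has period $p-1$ in each variable,
because $\kappa^{p-1} \equiv -p \bmod \p^p$. Compatibility with
$\theta = 1+\kappa$ says that
$\kappa\gamma(x,y) = \gamma(\kappa x,y) + \gamma(x,\kappa y)
+ \gamma(\kappa x,\kappa y)$, and so
\begin{equation}
\label{pascal}
\alpha(a+1,b) = \alpha(a,b) - \alpha(a,b+1).
\end{equation}
If one row $\alpha(a,\cdot)$ were zero, then so would be the next, and by
periodicity all rows would be zero. Hence no row is zero.
\smallskip

(a) Choose $b$ with $i \leq b \leq i+p-2$ and $\alpha(i,b) \neq 0$. Then
$\gamma(\kappa^i,\kappa^b)$ has valuation $i+b+\rho$ and lies in $\p^{2i+1}$.
Thus $\rho \geq i+1-b \geq 3-p$.
\smallskip

(b) Modulo $\p^{a+b+c+2\rho+1}$, the Jacobi element of
$\kappa^a, \kappa^b, \kappa^c$ is $T(a,b,c)\kappa^{a+b+c+2\rho}$, where
\[ T(a,b,c) = \alpha(a,b)\alpha(a+b+\rho,c) + \alpha(b,c)\alpha(b+c+\rho,a)
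            + \alpha(c,a)\alpha(c+a+\rho,b). \]
Put $f(c) = \alpha(-\rho,c)$ and $g(c) = \alpha(1-\rho,c)$. Then
$g(c) = f(c) - f(c+1)$ by (\ref{pascal}), and so
\[ T(-\rho,1-\rho,c) = g(c)\bigl(f(1-\rho) - f(c+1) + f(c)\bigr)
                     = g(c)\bigl(f(1-\rho) + g(c)\bigr). \]
Suppose that $T = 0$. Then all non-zero values of $g$ are equal. One period of
$g$ contains at least $1$ and at most $p-1$ of them, so the sum of $g$ over a
period is non-zero in $\F_p$. But this sum telescopes to $0$. Hence $T \neq 0$.

Now $T$ has period $p-1$ in each variable and vanishes when two arguments
agree. So $T(a,b,c) \neq 0$ for some distinct
$a,b,c \in \{i, \ldots, i+p-2\}$. The corresponding Jacobi element has
valuation $a+b+c+2\rho \leq 3i+3p-9+2\rho$.
\end{proof}

\begin{theorem}
\label{bound}
Let $m \geq i \geq p$ and let $\gamma \in \hH_i$ with
$J_i(\gamma) \leq \p^m$. Then $L_{i,m}(\gamma)$ is a Lie ring of class at most
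$p-2$. In particular, $S_{i,m}(\gamma)$ is defined.
\end{theorem}

\begin{proof}
Put $t = i+\rho$. Then $t \geq 3$ by Lemma \ref{offset}(a), and
$\gamma(\p^a,\p^i) \leq \p^{a+t}$ for all $a$. So $\gamma$ induces a
multiplication on $\p^i/\p^m$, and this satisfies the Jacobi identity.
Left-normed products of length $p-1$ lie in $\p^w$ with $w = 2i+1+(p-3)t$.
Lemma \ref{offset}(b) says that $m \leq i+2t+3p-9$. Therefore
\[ w - m \;\geq\; i + (p-5)t - 3p + 10 \;\geq\; p-5 \;\geq\; 0. \]
\end{proof}

\section{Central quotients lie in the frame}
\label{frame}

We now prove Theorem \ref{main}. Let $i \geq p$ and let $G \in \B_{i+2}$ have
order $p^{m-i+1}$, so that $m \geq 2i+1$. Write $Z = Z(G)$. Note that
$\p^{2i+1} \leq p\,\p^i$.

If $m \leq 2i+2$, then $G/Z$ is the mainline group
$(\p^i/\p^{m-1}) \rtimes P$, and any $\gamma \in \hH_i$ will do. Indeed,
$\gamma$ vanishes modulo $\p^{m-1}$, and
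$J_i(\gamma) \leq \gamma(p\,\p^i,\p^i) = p\,\p^{2i+1} \leq \p^m$.

So let $m \geq 2i+3$, that is, $|G| \geq p^{i+4}$. Put $U = G_{i+2}$ and
identify $G/U$ with $(\p^i/\p^{2i+1}) \rtimes P$. Let $M$ be the preimage of
$\p^i/\p^{2i+1}$ in $G$, and let $s$ be a preimage of $\theta \in P$. Then $U$
contains $M_2$ and $Z$.

{\em In the next three lemmas we assume that $M$ has class less than $p$.}
This assumption is removed at the end of the section. Let $L$ be the Lie ring
of $M$, and let $\sigma$ be its automorphism given by conjugation with $s$.
The $\sigma$-invariant ideals of $L$ are the normal subgroups of $G$ inside
$M$, so they form a chain.

\begin{lemma}
\label{fixed}
$U \leq pL$ and $\ker(\sigma-1) = Z$.
\end{lemma}

\begin{proof}
The quotient $L/U$ is $\p^i/\p^{2i+1}$ with zero multiplication, and $\sigma$
acts on it as $\theta$. Hence $A = (\sigma-1)L + U$ is a $\sigma$-invariant
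ideal of index $p$. The image of the $\sigma$-invariant ideal $pA$ in $L/U$ is
$\p^{i+p}/\p^{2i+1}$, which is non-zero since $i \geq p$. Thus
$pA \not\leq U$, and the chain property gives $U \leq pA$.

It follows that $A = (\sigma-1)L + pA$, and therefore $A = (\sigma-1)L$. So
the cokernel of $\sigma-1$ has order $p$, and hence so has its kernel. This
kernel contains $Z$.
\end{proof}

The element $s^p$ lies in $M$ and commutes with $s$, so $s^p \in Z$. Hence
$\sigma^p = 1$ and $G/Z \cong \GG(L/Z) \rtimes P$, with $\theta$ acting as
$\sigma$.

\begin{lemma}
\label{lift}
There are $\gamma \in \hH_i$ and an epimorphism $\phi : \p^i \to L/Z$ of
$\Z_p$-modules with kernel $\p^{m-1}$ such that
\[ \phi(\theta x) = \sigma\phi(x) \quad \mbox{and} \quad
   \phi(\gamma(x,y)) = [\phi(x),\phi(y)] \qquad (x,y \in \p^i). \]
Consequently, $G/Z \cong S_{i,m-1}(\gamma)$.
\end{lemma}

\begin{proof}
Let $N = 1+\sigma+\cdots+\sigma^{p-1}$. Then $NL \leq \ker(\sigma-1) = Z$, so
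$L/Z$ is an $\O$-module on which $\theta$ acts as $\sigma$. This module is
cyclic by Nakayama's lemma, because $L/(\sigma-1)L$ has order $|Z| = p$. It has
order $p^{m-i-1}$, so there is an $\O$-epimorphism $\phi : \p^i \to L/Z$ with
kernel $\p^{m-1}$.

Choose $e \in L$ with $e+Z = \phi(\kappa^i)$, and put
$b_j = [\sigma^{-j}e, \sigma^j e]$. Then $b_0 = 0$ and $b_{-j} = -b_j$. As $Ne$
is central,
\[ 0 = [e,Ne] = \sum_{j \in \Z/p\Z} [e,\sigma^{2j}e]
     = \sum_{j \in \Z/p\Z} \sigma^j b_j
     = (\sigma - \sigma^{-1}) \sum_{j=1}^h u_j(\sigma) b_j. \]
Thus $\sum_{j=1}^h u_j(\sigma) b_j$ is fixed by $\sigma^2$, hence by $\sigma$,
and so it lies in $Z$. For $2 \leq j \leq h$ choose $c_j \in \p^i$ with
$\phi(c_j) = b_j+Z$, and put $c_1 = -\sum_{j=2}^h u_j(\theta)c_j$. Then also
$\phi(c_1) = b_1+Z$. The bracket $\gamma$ given by Lemma \ref{brackets}
satisfies
\[ \phi(\gamma(x_{a-j},x_{a+j})) = \sigma^a b_j + Z
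   = [\phi(x_{a-j}),\phi(x_{a+j})] \]
for all $a$ and $j$. By bilinearity, $\phi(\gamma(x,y)) = [\phi(x),\phi(y)]$
for all $x$ and $y$.

It remains to check that the ideal $I = \gamma(\p^i,\p^i)$ equals $\p^{2i+1}$.
We have $L_2 \leq U$ and $|L:U| = p^{i+1}$, so
$I \leq \phi^{-1}(U/Z) = \p^{2i+1}$. If $I \leq \p^{2i+2}$, then, as
$m-1 \geq 2i+2$, the group $G/Z$ has the quotient
$(\p^i/\p^{2i+2}) \rtimes P \cong S_{i+3}$. This contradicts $G \in \B_{i+2}$.
\end{proof}

The next lemma recovers what was lost by factoring out $Z$. It rests on the
fact that a linear map into $Z$ vanishes on multiples of $p$.

\begin{lemma}
\label{triple}
$J_i(\gamma) \leq \p^m$, and $M$ has class at most $p-2$.
\end{lemma}

\begin{proof}
Since $\p^i$ is a free $\Z_p$-module, $\phi$ lifts to a $\Z_p$-linear map
$\pi : \p^i \to L$. This map is onto, because $Z \leq U \leq pL$. The
differences
\[ \pi(\theta x) - \sigma\pi(x) \qquad \mbox{and} \qquad
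   \pi(\gamma(x,y)) - [\pi(x),\pi(y)] \]
lie in $Z$ and are linear in $x$. So both vanish for
$x \in \p^{2i+1} \leq p\,\p^i$.

As $\ker\pi \leq \p^{m-1} \leq \p^{2i+1}$, the first difference shows that
$\ker \pi$ is $\theta$-invariant. Comparing orders gives $\ker\pi = \p^m$. As
$\gamma(x,y) \in \p^{2i+1}$ and $Z$ is central, the second difference shows
that
\[ \pi\bigl(\gamma(\gamma(x,y),z)\bigr) = [\pi(\gamma(x,y)),\pi(z)]
   = [[\pi(x),\pi(y)],\pi(z)]. \]
In the same way, $\pi$ preserves all longer left-normed products. The Jacobi
identity in $L$ now gives $J_i(\gamma) \leq \ker\pi = \p^m$. By Theorem
\ref{bound}, the left-normed $\gamma$-products of length $p-1$ lie in $\p^m$.
Since $p-1 \geq 3$ and $\pi$ is onto, it follows that $L_{p-1} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We drop the assumption on the class of $M$. From $M_2 \leq G_{i+2}$ we get
$M_p \leq M_4 \leq G_{i+4}$. So $G/M_p$ lies in $\B_{i+2}$ and has order at
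least $p^{i+4}$, and its subgroup $M/M_p$ has class less than $p$. Lemma
\ref{triple}, applied to $G/M_p$, gives $M_{p-1} = M_p$. As $M$ is nilpotent,
$M_p = 1$.

Hence the three lemmas apply to $G$ itself. Lemma \ref{lift} gives
$G/Z \cong S_{i,m-1}(\gamma)$, and $S_{i,m}(\gamma)$ is defined by Lemma
\ref{triple} and Theorem \ref{bound}.
\end{proof}

\section{Consequences}
\label{conseq}

We first deduce the statement on leaves.
\medskip

\begin{proof}[Proof of Corollary \ref{leaves}]
Let $j = i+2$, and suppose that $H \in \FF_j$ is the parent of a group
$G \in \B_j$. We must find a child of $H$ in $\FF_j$. Take $m$ and $\gamma$ as
in Theorem \ref{main}; here $m \geq 2i+2$. Put $F = S_{i,m}(\gamma)$ and
$V_a = \p^a/\p^m$ for $i \leq a \leq m$.

By Lemma \ref{offset}(a) we have $\gamma(\p^a,\p^i) \leq \p^{a+2}$. So each
$V_a$ is normal in $F$, and for $a \leq m-2$ the section $V_a/V_{a+2}$ is the
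$P$-module $\p^a/\p^{a+2}$, centralized by $V_i$. Downward induction gives
$[V_a,F] = V_{a+1}$ for $a < m$. Thus $F$ has maximal class, and
$F/Z(F) = S_{i,m-1}(\gamma) \cong H$. The subgroup $C_F(F_2/F_4) = V_i$ is
non-abelian, since $m \geq 2i+2$. So $F$ is not on the mainline, and hence it
lies in $\FF_j$.
\end{proof}

\begin{remark}
Section \ref{class} and Lemma \ref{triple} are needed for the isomorphism in
Theorem \ref{main} only in order to avoid Shepherd's bound. If one is willing
to quote the classical theory, then Lemmas \ref{brackets} and \ref{lift}
suffice, and they also cover the branches with $0 \leq i < p$. Indeed, let
$G \in \B_{i+2}$ have order at least $p^{i+4}$, and put $M = C_G(G_2/G_4)$ and
$U = G_{i+2}$. Then $M/U$ is abelian. By Blackburn \cite{Bla58} there is
$s \in G \setminus M$ with $C_M(s) = Z(G)$, and by Shepherd \cite{She70} the
class of $M$ is less than $p$. The proof of Lemma \ref{lift} uses nothing
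more. So the parent of every non-root vertex of every branch lies in the frame.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bla58}
N.~Blackburn.
On a special class of $p$-groups.
{\em Acta Math.}, 100:45--92, 1958.

\bibitem{EKS1}
B.~Eick, P.~Komma and S.~Saha.
The frame of the graph associated with the $p$-groups of maximal class.
arXiv:2512.11379, 2025.

\bibitem{EKS2}
B.~Eick, P.~Komma and S.~Saha.
Lie rings related to the $p$-groups of maximal class.
arXiv:2512.14547, 2025.

\bibitem{Khu98}
E.~I. Khukhro.
{\em $p$-Automorphisms of Finite $p$-Groups}.
London Math. Soc. Lecture Note Series 246. Cambridge University Press, 1998.

\bibitem{Laz54}
M.~Lazard.
Sur les groupes nilpotents et les anneaux de Lie.
{\em Ann. Sci. \'Ecole Norm. Sup. (3)}, 71:101--190, 1954.

\bibitem{LMc76}
C.~R. Leedham-Green and S.~McKay.
On $p$-groups of maximal class I.
{\em Quart. J. Math. Oxford (2)}, 27:297--311, 1976.

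\bibitem{LGM02}
C.~R. Leedham-Green and S.~McKay.
{\em The Structure of Groups of Prime Power Order}.
Oxford University Press, 2002.

\bibitem{She70}
R.~T. Shepherd.
{\em $p$-Groups of Maximal Class}.
PhD thesis, University of Chicago, 1970.

\end{thebibliography}

\end{document}
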